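\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\loc}{\mathrm{Loc}}

\newcounter{blk}[section]
\renewcommand{\theblk}{\thesection.\arabic{blk}}
\newcommand{\block}{\par\bigskip\refstepcounter{blk}\noindent\theblk.\ }
\newcommand{\blockn}{\par\medskip}

\newtheoremstyle{colon}{\bigskipamount}{\medskipamount}{\itshape}{}{\bfseries}{ :}{ }{}
\theoremstyle{colon}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Submodules and the convolution algebra\\ of an absolutely locally compact topos}
\author{Claude}
\date{Autonomous unpublished manuscript}
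\maketitle

\begin{abstract}
We give a short proof of a theorem of S.~Henry: if $A$ is an admissible sheaf of rings on an absolutely locally compact topos $\Tcal$, then sheaves of $A$-modules are equivalent to non-degenerate modules over the convolution algebra $\Ccal_c(\Tcal,A)$. One lifting property of compactly supported sections shows that a sheaf and its module of sections have the same submodules. The theorem follows by applying this to a graph and to a kernel. The proof is constructive and keeps the generality of the original statement.
\end{abstract}

\tableofcontents

\section{Introduction}

\blockn A singular space, such as the orbit space of an \'etale groupoid, can be studied through its sheaves or through a convolution algebra. In many cases the two descriptions have the same modules. For compact ringed spaces this goes back to Mulvey \cite{mulvey}. Kali\v{s}nik \cite{kalisnik} proved a version for vector bundles on \'etale Lie groupoids. Steinberg \cite{steinberg} treated ample groupoids with constant coefficients, and Gon\c{c}alves and Steinberg \cite{gs} later allowed coefficients in a sheaf of rings. Henry \cite{henry} proved a theorem of this kind for toposes, which needs neither points nor a presentation by an \'etale groupoid. In this paper we give a simpler proof of his theorem.

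\blockn More precisely, let $\Tcal$ be an absolutely locally compact topos, $A$ an admissible sheaf of rings, and $(X_i)_{i\in I}$ a family of $A$-separating objects whose subobjects generate $\Tcal$ (see \ref{def_sep}). The compactly supported maps between the free $A$-modules on the $X_i$ form a non-unital ring with several objects, $\Ccal_c(\Tcal,A)$. The theorem, \cite[4.14]{henry} and \ref{main} below, says that
\[ S : V \longmapsto \bigl(\Gamma_c(X_i,V)\bigr)_{i\in I} \]
is an equivalence from sheaves of $A$-modules to non-degenerate right modules over $\Ccal_c(\Tcal,A)$.

\blockn Henry's proof is the only one we know in this generality. It builds a left adjoint to $S$ and inverts the unit and the counit, after showing that $\Gamma_c(X_i,-)$ preserves all colimits \cite[4.4]{henry}. That step uses partitions of unity \cite[2.9, 4.3]{henry}. For arbitrary direct sums it also uses a description of their sections as sums along the fibres of a span \cite[4.5]{henry}. These fibrewise sums are justified by decidability and finiteness properties of maps between separating objects, which come from the theory of proper and $\Delta$-separated morphisms, the Schanuel topos and descent \cite[3.8--3.11, 3.18]{henry}.

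\blockn The present proof uses no adjoint, no partition of unity, and none of these properties of maps between separating objects. Its geometric content is that compactly supported sections lift along jointly surjective \emph{families} of linear maps (\ref{lifting}). Now the elements of a submodule $N\subset S(V)$ are themselves linear maps into $V$, and they are jointly surjective onto the subsheaf they generate. Lifting a section of that subsheaf along them writes it as a linear combination of elements of $N$. Hence every submodule of $S(V)$ comes from a subsheaf (\ref{submodules}). Applied to the graph of a homomorphism, this shows that $S$ is full. Applied to the kernel of a free presentation, it shows that $S$ is essentially surjective.

\blockn Several ingredients are borrowed, though they are proved here. Averaging over finite fibres is taken from \cite[4.4]{henry}, Lemma \ref{cutoff} is a special case of \cite[2.8]{henry}, and the use of cut-off functions in \ref{generation} also follows that paper. The operation $\lambda+\mu-\lambda\mu$, which replaces partitions of unity, is a standard device for $s$-unital rings \cite{tominaga}. Deducing fullness from a bijection on subobjects is familiar from hyperconnected morphisms \cite[A4.6]{sketches}. The general model is the recognition of module categories by their small projective generators \cite{mitchell}. The involution and the norms constructed in \cite{henry} do not enter the theorem, and we do not revisit them.

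\blockn Section \ref{sec_locales} constructs cut-off functions. Section \ref{sec_lifting} recalls the hypotheses and proves the lifting property. Section \ref{sec_main} proves the theorem, and section \ref{sec_examples} gives two examples.

\blockn We work constructively, in the same framework as \cite{henry}. We use neither excluded middle nor choice, and index sets need not have decidable equality. A topos is a Grothendieck topos over the base. The ring $A$ is unital and possibly non-commutative, and $A$-modules are left modules. Finite sums are indexed by sets $\{1,\dots,n\}$ with $n\geqslant 0$, and directed families are inhabited. We write $V(Y)$ for the set of sections of a sheaf $V$ over $Y$, and $[s=t]\subset Y$ for the largest subobject on which two such sections agree.

\section{Locally compact locales and cut-off functions}
\label{sec_locales}

\block\label{waybelow}Let $U$ and $W$ be opens of a locale $X$, and let $\neg U$ be the largest open disjoint from $U$. We write $U\ll W$ if every directed cover of $W$ has a member containing $U$, and $U\triangleleft W$ if $\neg U\cup W=X$. The locale is \emph{locally compact} if each $W$ is the union of the $U\ll W$, and \emph{regular} if each $W$ is the union of the $U\triangleleft W$. Both relations are preserved by shrinking $U$, by enlarging $W$, and by finite unions in $U$.

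In this section $X$ is locally compact and regular. We need two standard facts.
\begin{enumerate}
\item[(a)] If $U\ll W$, then $U\ll U'\ll W$ for some $U'$. Indeed, the opens $U$ for which such a $U'$ exists form a directed cover of $W$.
\item[(b)] $U\ll W$ if and only if $U\ll X$ and $U\triangleleft W$. Indeed, the opens $U'\triangleleft W$ form a directed cover of $W$. Conversely, if $U\triangleleft W$, then adding $\neg U$ to each member of a directed cover of $W$ gives a directed cover of $X$.
\end{enumerate}

\block\label{support}A global section $s$ of a sheaf of abelian groups is \emph{supported in} $U$ if $U\cup[s=0]=X$. It is \emph{compactly supported} if it is supported in some $U\ll X$. Such sections form a subgroup, and they are preserved by morphisms of sheaves of groups. By the definition of $\ll$,
\begin{equation}\tag{$*$}\label{compact}
\parbox{0.8\textwidth}{\itshape a compactly supported section is supported in some member of any directed cover of $X$.}
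\end{equation}

\block\label{cutoff}A sheaf $\Fcal$ is \emph{c-soft} if, whenever $U\ll W$, each element of $\Fcal(W)$ agrees on $U$ with a global section. Given a sheaf of rings $A$, a \emph{cut-off function for} $W$ is an element of $A(X)$ supported in some $W'\ll W$.

\begin{lemma}
If $A$ is c-soft and $U\ll W$, there is a cut-off function for $W$ which equals $1$ on $U$.
\end{lemma}

\begin{proof}
Take $U\ll U_1\ll U_2\ll U_3\ll W$ and put $B=U_3\cap\neg U_2$. We have $B\ll X$ and $\neg B\cup\neg U_1\supset U_2\cup\neg U_1=X$, so $B\ll\neg U_1$ by \ref{waybelow}(b). Hence $U\cup B\ll U_1\cup\neg U_1$. Applying c-softness to the section equal to $1$ on $U_1$ and to $0$ on $\neg U_1$, we get $\mu\in A(X)$ equal to $1$ on $U$ and to $0$ on $B$. The opens $U_3$ and $\neg U_2$ cover $X$ and meet in $B$. So $\mu$ on $U_3$ and $0$ on $\neg U_2$ glue to a global section, which is supported in $U_3$ and equals $1$ on $U$.
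\end{proof}

\block\label{extension}Let $\lambda$ be a cut-off function for $W$, let $\Fcal$ be a sheaf of $A$-modules, and let $v\in\Fcal(W)$. The section $\lambda v$ on $W$ and the zero section on $[\lambda=0]$ glue to a compactly supported section $\lambda\cdot v\in\Fcal(X)$. The map $v\mapsto\lambda\cdot v$ is additive and commutes with morphisms of $A$-modules. For $s\in\Fcal(X)$ we have $\lambda\cdot(s|_W)=\lambda s$.

\section{Separating objects and lifting of compactly supported sections}
\label{sec_lifting}

\block\label{def_sep}We recall the terminology of \cite[3.14, 3.16, 4.1]{henry}. Let $A$ be a ring in a topos $\Tcal$. The subobjects of an object $X$ are the opens of a locale $\loc(X)$, the localic reflection of $\Tcal_{/X}$. Every object of $\Tcal$ restricts to a sheaf on $\loc(X)$. A map $Y\to X$ is \emph{quasi-finite of cardinal} $n$ if, internally, each of its inhabited fibres admits a bijection with $\{1,\dots,n\}$.

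\begin{definition}
An object $X$ is \emph{separating} if $\loc(X)$ is locally compact and the topos $\Tcal_{/X}$ is separated (its diagonal is proper) and generated by decidable objects. It is \emph{$A$-separating} if moreover:
\begin{enumerate}
\item[(S1)] $A$ is c-soft on the locally compact regular locale $\loc(X)$;
\item[(S2)] $\Tcal_{/X}$ is generated by a family of quasi-finite maps $Y\to X$ whose cardinals are invertible in $A$.
\end{enumerate}
The topos is \emph{absolutely locally compact} if it is generated by separating objects, and $A$ is then \emph{admissible} if the topos is generated by $A$-separating objects.
\end{definition}

Regularity is built into the notion of c-softness in \cite{henry}, and is automatic for a separating object: the localic reflection of a separated topos is Hausdorff \cite[II.2]{mv}, and a locally compact Hausdorff locale is regular \cite[II.4.8]{mv}. From now on only (S1) and (S2) are used.

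\block\label{lifting}Fix an $A$-separating object $X$. For an $A$-module $V$ in $\Tcal$, let $\Gamma_c(X,V)\subset V(X)$ be the $A(X)$-module of sections that are compactly supported on $\loc(X)$. This is an additive functor of $V$.

A family of morphisms of $A$-modules $(g_k:V_k\to V)_{k\in K}$ is \emph{jointly surjective} if $\bigoplus_k V_k\to V$ is an epimorphism. This means that, locally in $\Tcal$, every section of $V$ is a finite sum of images of sections of the $V_k$.

\begin{proposition}
If $(g_k:V_k\to V)_{k\in K}$ is jointly surjective, then every $s\in\Gamma_c(X,V)$ is a finite sum
\[ s=\sum_r g_{k_r}\circ s_r \qquad\text{with } k_r\in K \text{ and } s_r\in\Gamma_c(X,V_{k_r}). \]
\end{proposition}

\begin{proof}
Let $J$ be the set of $\lambda\in A(X)$ such that $\lambda s$ is a sum of this form. It is a left ideal, because the $g_k$ are $A$-linear. If $\lambda,\mu\in J$, then $\lambda+\mu-\lambda\mu$ lies in $J$ and equals $1$ on $[\lambda=1]\cup[\mu=1]$. So the subobjects $[\lambda=1]$, for $\lambda\in J$, form a directed family. It suffices to show that they cover $X$. Indeed, by \eqref{compact}, $s$ is then supported in $[\lambda=1]$ for some $\lambda\in J$, and so $s=\lambda s$.

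By joint surjectivity and (S2), $X$ is covered by quasi-finite maps $p:Y\to X$, each of some cardinal $n$ invertible in $A$, for which
\[ s\circ p=\sum_r g_{k_r}\circ t_r \qquad\text{with } t_r\in V_{k_r}(Y). \]
Consider one such map, and let $W\subset X$ be its image. Define $v_r\in V_{k_r}(W)$ by the internal formula
\[ v_r(x)=\frac1n\sum_{p(y)=x}t_r(y), \]
which makes sense because the sum does not depend on the enumeration of the fibre. Averaging the previous equality gives $s|_W=\sum_r g_{k_r}\circ v_r$. By \ref{extension}, every cut-off function $\lambda$ for $W$ therefore satisfies
\[ \lambda s=\sum_r g_{k_r}\circ(\lambda\cdot v_r), \]
and so belongs to $J$. By Lemma \ref{cutoff}, every $U\ll W$ is thus contained in $[\lambda=1]$ for some $\lambda\in J$. These $U$ cover $W$, and the $W$ cover $X$.
\end{proof}

\block\label{exact}The proposition gives the two preservation properties we need.

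\begin{corollary}
The functor $\Gamma_c(X,-)$ is exact and preserves direct sums.
\end{corollary}

\begin{proof}
Let $V'\subset V$ be a submodule. The map $\Gamma_c(X,V)\to\Gamma_c(X,V/V')$ has kernel $\Gamma_c(X,V')$ by definition, and it is surjective by \ref{lifting}. This proves exactness. The canonical map
\[ \bigoplus_{k\in K}\Gamma_c(X,V_k)\longrightarrow\Gamma_c\Bigl(X,\bigoplus_{k\in K}V_k\Bigr) \]
is also surjective by \ref{lifting}. If $K$ has decidable equality, the projections onto the summands show that it is injective. In classical mathematics this ends the proof.

For general $K$, consider the lists $\kappa:\{1,\dots,n\}\to K$, with maps over $K$ as morphisms. This category has finite colimits, since an equivalence relation on $\{1,\dots,n\}$ generated by finitely many pairs is decidable. In particular it is filtered. Put $V_\kappa=V_{\kappa(1)}\oplus\dots\oplus V_{\kappa(n)}$. A morphism $\alpha:\kappa\to\kappa'$ induces a map $V_\kappa\to V_{\kappa'}$, sending the $r$-th summand identically to the $\alpha(r)$-th. Comparing universal properties gives
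\[ \bigoplus_k V_k=\varinjlim_\kappa V_\kappa, \qquad \bigoplus_k\Gamma_c(X,V_k)=\varinjlim_\kappa\Gamma_c(X,V_\kappa). \]
Suppose that $s\in\Gamma_c(X,V_\kappa)$ becomes zero in $\bigoplus_k V_k$. A section which vanishes in a filtered colimit of sheaves vanishes locally at some stage. So the subobjects $[\alpha s=0]$, for $\alpha$ with source $\kappa$, form a directed cover of $X$. By \eqref{compact}, $X=[\alpha s=0]\cup[s=0]$ for some $\alpha$. Then $\alpha s=0$, so $s$ is zero in the second colimit.
\end{proof}

\section{Sheaves of modules and modules over the convolution algebra}
\label{sec_main}

\block\label{def_algebra}Let $\Tcal$ be absolutely locally compact and $A$ admissible. Fix a family $(X_i)_{i\in I}$ of $A$-separating objects whose subobjects generate $\Tcal$. Let $P_i$ be the free $A$-module on $X_i$. We identify a section of an $A$-module $V$ over $X_i$ with the corresponding linear map $P_i\to V$.

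\begin{definition}[{\cite[4.12]{henry}}]
The convolution algebra $\Ccal=\Ccal_c(\Tcal,A)$ is the preadditive category, possibly without identities, whose set of objects is $I$ and whose groups of morphisms are
\[ \Ccal(i,j)=\Gamma_c(X_i,P_j)\subset\mathrm{Hom}_A(P_i,P_j). \]
Its composition is that of linear maps.
\end{definition}

A \emph{right $\Ccal$-module} $M$ is a family of abelian groups $M(i)$ with biadditive maps $M(j)\times\Ccal(i,j)\to M(i)$ satisfying $(mf)g=m(fg)$. It is \emph{non-degenerate} if each of its elements is a finite sum of products $mf$.

Every $A$-module $V$ gives a right $\Ccal$-module
\[ S(V)(i)=\Gamma_c(X_i,V)\subset\mathrm{Hom}_A(P_i,V), \]
with $\Ccal$ acting by composition. This group is denoted $\Kcal(AX_i,V)$ in \cite{henry}. We have $S(P_j)=\Ccal(-,j)$. By \ref{exact}, the functor $S$ is exact and preserves direct sums.

\block\label{generation}For a $\Ccal$-submodule $N\subset S(V)$, let $\langle N\rangle\subset V$ be the sum of the images of all the maps $u:P_j\to V$ with $j\in I$ and $u\in N(j)$.

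\begin{lemma}
For every $A$-module $V$, the module $S(V)$ is non-degenerate and $\langle S(V)\rangle=V$.
\end{lemma}

\begin{proof}
Let $s\in S(V)(i)$ be supported in $U\ll X_i$, and let $\lambda$ be a cut-off function for $X_i$ equal to $1$ on $U$. The section $x\mapsto\lambda(x)\,x$ of $P_i$ is an element $e\in\Ccal(i,i)$, and $se=\lambda s=s$. This proves non-degeneracy.

Since the subobjects $W\subset X_i$ generate $\Tcal$, the object $V$ is covered by the maps $v:W\to V$, hence by their restrictions to the $U\ll W$. By \ref{cutoff} and \ref{extension}, each such restriction extends to a section $\lambda\cdot v\in S(V)(i)$. Thus $\langle S(V)\rangle=V$.
\end{proof}

\block\label{submodules}We can now compare the submodules of $V$ and of $S(V)$.

\begin{proposition}
The maps $V'\mapsto S(V')$ and $N\mapsto\langle N\rangle$ are inverse bijections between the $A$-submodules of $V$ and the $\Ccal$-submodules of $S(V)$.
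\end{proposition}

\begin{proof}
We have $\langle S(V')\rangle=V'$ by \ref{generation}, and $N\subset S(\langle N\rangle)$ by definition. Conversely, let $s\in\Gamma_c(X_i,\langle N\rangle)$. The elements of $N$ form a jointly surjective family of maps $P_j\to\langle N\rangle$. By \ref{lifting},
\[ s=\sum_r u_rf_r \qquad\text{with } u_r\in N(j_r) \text{ and } f_r\in\Gamma_c(X_i,P_{j_r})=\Ccal(i,j_r). \]
As $N$ is a submodule, $s\in N(i)$.
\end{proof}

\block\label{main}The equivalence follows.

\begin{theorem}[{Henry \cite[4.14]{henry}}]
The functor $S$ is an equivalence from the category of sheaves of $A$-modules on $\Tcal$ to the category of non-degenerate right $\Ccal_c(\Tcal,A)$-modules.
\end{theorem}

\begin{proof}
By \ref{generation}, $S$ takes non-degenerate values. It is faithful because $\langle S(V)\rangle=V$.

\emph{$S$ is full.} Let $\varphi:S(V)\to S(V')$ be $\Ccal$-linear. Its graph is a submodule of $S(V)\oplus S(V')=S(V\oplus V')$. By \ref{submodules} it equals $S(R)$ for some submodule $R\subset V\oplus V'$. Let $p:R\to V$ and $q:R\to V'$ be the projections. As $S(p)$ is bijective and $S$ is exact, $S$ sends the kernel and the cokernel of $p$ to zero. Both therefore vanish, by \ref{generation}. So $p$ is invertible, and $\varphi=S(qp^{-1})$.

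\emph{$S$ is essentially surjective.} Let $M$ be non-degenerate, and put
\[ P=\bigoplus_{j\in I,\ m\in M(j)}P_j, \qquad\text{so that}\qquad S(P)=\bigoplus_{j\in I,\ m\in M(j)}\Ccal(-,j). \]
Let $\pi:S(P)\to M$ be the $\Ccal$-linear map given by $f\mapsto mf$ on the summand $(j,m)$. It is surjective because $M$ is non-degenerate. By \ref{submodules}, its kernel is $S(R)$ with $R=\langle\ker\pi\rangle$. By exactness,
\[ M\simeq S(P)/S(R)\simeq S(P/R). \]
Both $P/R$ and this isomorphism are given explicitly in terms of $M$, so they define a quasi-inverse of $S$ without any choice.
\end{proof}

\block The complements stated in the introduction of \cite{henry} are immediate. If the family consists of a single object $X$, then $\Ccal$ is a ring, the underlying group of $S(V)$ is $\Gamma_c(X,V)$, and the free $A$-module on $X$ goes to $\Ccal$ acting on itself. Any two families give equivalent categories of non-degenerate modules, so $\Ccal_c(\Tcal,A)$ is well defined up to Morita equivalence.

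One could also define non-degeneracy by asking that each element be a single product $mf$, or that each $m$ satisfy $me=m$ for some $e$. The proof of \ref{generation} shows that $S(V)$ has the last property. By the theorem, the three definitions agree.

\section{Examples}
\label{sec_examples}

\blockn The following examples, stated classically, show the role of the averaging in \ref{lifting}.

\block Let $\Tcal$ be the topos of equivariant sheaves on an \'etale groupoid $G_1\rightrightarrows G_0$, with $G_0$ locally compact Hausdorff. Let $X$ be $G_1$ with its translation action. The subobjects of $X$ generate $\Tcal$, and $\Tcal_{/X}$ is the topos of sheaves on $G_0$. So (S2) holds with all cardinals equal to $1$, and there is nothing to average. The theorem applies to every equivariant sheaf of rings that is c-soft on $G_0$, and its proof does not depend on whether $G_1$ is Hausdorff. See \cite[5.3, 5.4]{henry} for the identification of $\Ccal$ with the usual groupoid algebras, including those of \cite{steinberg}.

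\block In general the invertibility in (S2) cannot be dropped. Let $G$ be a group of prime order $p$, let $\Tcal$ be the topos of $G$-sets, and let $A=\mathbb{F}_p$. Take the family formed by the objects $1$ and $G$. All the hypotheses hold except the invertibility condition for the object $1$. Here $\Ccal$ is the full category of representations of $G$ on the objects $\mathbb{F}_p$ and $\mathbb{F}_p[G]$. Every composite $\mathbb{F}_p\to\mathbb{F}_p[G]\to\mathbb{F}_p$ is zero, so $M(1)=\mathbb{F}_p$ and $M(G)=0$ define a non-degenerate module. It is not of the form $S(V)$, because $S(V)(G)$ is the underlying group of $V$.

\end{document}
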